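\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\x}{{\mathbf{x}}}
\newcommand{\y}{{\mathbf{y}}}
\newcommand{\dblq}{/\!/}
\newcommand{\M}{\overline{M}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\GC}{\mathbf{GC}}
\newcommand{\SGC}{\mathbf{SGC}}

\begin{document}

\title{Log canonical models of $\overline{M}_{0,n}$ and the GIT cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient numerical criterion for a moduli space of weighted curves, a GIT quotient $(\bP^1)^n\dblq SL(2)$, or the normalization of any projective modular compactification to be the log canonical model of $(\M_{0,n},\sum a_I\Delta_I)$, for arbitrary rational coefficients $0<a_I\le1$. For $S_n$-invariant coefficients, we find all the birational log canonical models to which $\M_{0,n}$ maps by a morphism. This extends the theorem of Simpson, Alexeev--Swinarski, Fedorchuk--Smyth and Kiem--Moon, in which all the $a_I$ are equal.

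We also answer both questions of Alexeev and Swinarski on the GIT cone: its extremal rays are extremal in the nef cone, and its symmetric part is the simplicial cone that they conjectured.
\end{abstract}

\maketitle

\section{Introduction}

The space $\M_{0,n}$ of stable pointed rational curves maps onto many other compactifications of $M_{0,n}$. These include Hassett's spaces $\M_{0,\beta}$ of weighted curves, the GIT quotients $(\bP^1)^n\dblq_{\x}SL(2)$, and the modular compactifications classified by Smyth \cite{Smy}. Hassett asked how such spaces arise in the log minimal model program (\cite{Has} Section 7). As formulated in \cite{HM}, the problem is to determine the log canonical model
\[
\operatorname{Proj}\bigoplus_{m\ge0}H^0\bigl(\M_{0,n},\lfloor m(K+B)\rfloor\bigr),\qquad B=\sum a_I\Delta_I,
\]
in terms of the coefficients $a_I$.

When all the $a_I$ are equal and $K+B$ is big, the model is a symmetric $\M_{0,\beta}$ or the symmetric GIT quotient. Simpson \cite{Sim} deduced this from the $F$-conjecture. Alexeev and Swinarski \cite{AS}, Fedorchuk and Smyth \cite{FS}, and Kiem and Moon \cite{KiM} proved it unconditionally. Fedorchuk \cite{Fed11} and Moon \cite{Moon} then attached to every weight vector $\beta$ a particular divisor, of the form $K+B$ and $K+\sum\beta_i\psi_i$ respectively, whose model is $\M_{0,\beta}$. Hulek and Maeda \cite{HM} found further sufficient conditions for $n=5$, and Moon described the models of all symmetric divisors for $n=6,7$ (\cite{Moon6,Moon7}). One cannot count on the $F$-conjecture for general coefficients, since the recent preprint \cite{False} gives counterexamples to it.

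Our main result, Theorem \ref{main}, shows that the $F$-curves nevertheless decide the question. It applies to every divisor $D=K+\sum a_I\Delta_I+\sum t_i\psi_i$ with $0<a_I\le1$ and $t_i\ge0$, and to a class of contractions $\pi:\M_{0,n}\to Y$ containing all the projective ones named above. It says that $Y$ is the log canonical model if and only if $D\equiv\pi^*A+E$, where $E$ is effective and exceptional and $\pi^*A$ is positive on the $F$-curves that $\pi$ does not contract. Thus the set of all boundaries with a given such model is cut out by an explicit finite list of linear conditions. Corollary \ref{hassett} gives the list for $\M_{0,\beta}$.

For a symmetric boundary $B=\sum a_jB_j$, no hypothesis on the model is needed. We give a closed formula for the moving part $A_B$ of a big divisor $K+B$, generalizing Simpson's divisors $A_\alpha$. In Theorem \ref{symmetric} we prove that the map to the log canonical model is a morphism exactly when $A_B$ is $F$-nef, and we identify the curves that it contracts. When it is not a morphism, we still determine which boundary divisors it contracts.

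The proof in \cite{AS} rests on the \textit{GIT cone} $\GC$, generated by the pullbacks $L_{\x}$ of the polarizations of the GIT quotients, and on its symmetric part $\SGC$. Alexeev and Swinarski asked whether the generators of $\GC$ are extremal in the nef cone, and conjectured a list of generators for $\SGC$ (\cite{AS} Questions 2.3 and 2.5). They verified both statements by computer for $n\le9$. We prove both for all $n$ in Theorems \ref{extremal} and \ref{sgc}. The second theorem tells exactly which symmetric divisors their method can reach.

To go beyond the GIT cone, in Section \ref{nefsection} we study extremal rays on moduli spaces of curves whose marked points may collide. The results on log canonical models are deduced in Section \ref{lcsection}.

\textit{Remark.} On $\M_{0,n}$ itself, the statement about extremal rays is due to Keel and McKernan \cite{KM} and Farkas and Gibney (\cite{FG} Theorem 4), and part of our argument follows \cite{KM}. Those proofs use that the $\psi$ classes and the conormal bundles of the boundary divisors are nef. Both properties can fail once points collide. Ricci \cite{Ric} has recently studied the whole Mori cone of some special Hassett spaces.

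\section{The main divisors and their intersection theory}

We work over $\mathbb C$, and $n\ge5$ except when we pass to boundary strata. Write $[n]=\{1,\dots,n\}$ and $x_I=\sum_{i\in I}x_i$. The boundary divisors are the $\Delta_I=\Delta_{I^c}$ with $2\le|I|\le n-2$, and sums over them count each divisor once. Their sum is $\Delta$, and $B_j$ is the sum of those with $|I|=j$. Numerical and $\Q$-linear equivalence agree on $\M_{0,n}$ and are denoted by $\equiv$. We have $K\equiv\sum\psi_i-2\Delta$, and each $\psi_i$ is base point free. The classes of the $F$-curves span $N_1(\M_{0,n})$. A divisor is \textit{$F$-nef} if it is nonnegative on all of them.

Call a function $f$ on the subsets of $[n]$ \textit{even} if $f(I)=f(I^c)$. Call it \textit{quadratic} if it is a polynomial of degree at most two in the indicator vector of $I$. Following \cite{Fed14}, to an even function with $f(\emptyset)=0$ we attach the divisor
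\[
D_f=\sum_i f(i)\psi_i-\sum f(I)\Delta_I .
\]
Every divisor class has this form. A partition $S_1,\dots,S_m$ of $[n]$ gives a map $\M_{0,m}\to\M_{0,n}$ by attaching fixed tails. The pullback of $D_f$ is $D_{f'}$, where $f'(J)=f(\bigcup_{j\in J}S_j)$. In particular,
\begin{equation}\label{Fdegree}
D_f\cdot F_{S_1,S_2,S_3,S_4}=\sum_{j=1}^4f(S_j)-f(S_1\cup S_2)-f(S_1\cup S_3)-f(S_2\cup S_3).
\end{equation}
Since $f(S_4)=f(S_1\cup S_2\cup S_3)$, this is a third difference of $f$. So $D_f\equiv0$ if $f$ is quadratic.

Let $\phi_i$ be the class of a fiber of the map forgetting the $i$th point. It is a sum of $F$-curves, as one sees from the fiber over a zero-dimensional stratum.

\begin{definition}
A set $I\subseteq[n]$ is \emph{$D$-null} if $D\cdot F_{S_1,S_2,S_3,S_4}=0$ whenever $S_1\cup S_2\cup S_3\subseteq I$. In particular, sets with at most two elements are $D$-null.
\end{definition}

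\begin{lemma}\label{hlemma}
Let $D=D_f$. Put $y_i=\frac12D\cdot\phi_i$ and
\[
c_{ij}=f(i)+f(j)-f(\{i,j\}),\qquad q(I)=\sum_{i\in I}f(i)-\sum_{\{i,j\}\subseteq I}c_{ij},\qquad h=f-q.
\]
\begin{enumerate}
\item We have $h(I)-h(I^c)=y_I-y_{I^c}$ for all $I$.
\item A set $I$ is $D$-null if and only if $h$ vanishes on all subsets of $I$.
\item If $D$ is $F$-nef, then $h$ is nonnegative and nondecreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\phi_i$, the class $\psi_i$ has degree $n-3$, the classes $\psi_j$ and $\Delta_{\{i,j\}}$ with $j\ne i$ have degree $1$, and the other boundary divisors have degree $0$. Hence $2y_i=\sum_{j\ne i}c_{ij}-2f(i)$. This gives $q(I)=-y_I+\frac12\sum_{i\in I,\,j\notin I}c_{ij}$, and (1) follows.

The function $h$ vanishes on sets with at most two elements. For distinct $i,j\notin J$, let $J'$ be the complement of $J\cup\{i,j\}$. By (\ref{Fdegree}),
\[
h(J\cup\{i,j\})-h(J\cup\{i\})-h(J\cup\{j\})+h(J)=D\cdot F_{\{i\},\{j\},J,J'},
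\]
where the right side is read as $0$ if $J$ or $J'$ is empty. Induction on the size of the set gives (3) and the ``only if'' part of (2). The ``if'' part holds because $q$ is quadratic.
\end{proof}

\subsection{The extremal rays of the GIT cone}
Let $\Delta(2,n)$ be the set of $\x\in[0,1]^n$ with $\sum x_i=2$. Up to a positive factor, the pullback of the polarization of $(\bP^1)^n\dblq_{\x}SL(2)$ is
\[
L_{\x}=D_{f_{\x}},\qquad f_{\x}(I)=-\min(x_I,x_{I^c}).
\]
Indeed, (\ref{Fdegree}) gives the degrees listed in \cite{AS} Lemma 2.2. The hyperplanes $x_I=1$ subdivide $\Delta(2,n)$ into the \textit{GIT complex}. Since $L_{\x}$ is linear on each cell, the $0$-cells give generators of $\GC$.

\begin{theorem}\label{extremal}
If $\x$ is a $0$-cell of the GIT complex and $L_{\x}\not\equiv0$, then $L_{\x}$ spans an extremal ray of the cone of $F$-nef divisors, and hence of $\Nef(\M_{0,n})$ and of $\GC$. Distinct such $0$-cells give distinct rays.
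\end{theorem}

\begin{proof}
Let $U$ be the vector space of classes that vanish on every $F$-curve on which $L_{\x}$ vanishes. It is enough to show that $\dim U=1$. Let $D\in U$, with $h$ and $\y$ as in Lemma \ref{hlemma}. If $x_I\le1$, then $f_{\x}$ is linear on the subsets of $I$, so $I$ is $L_{\x}$-null and hence $D$-null. Therefore
\[
h(I)=0\ \text{ if }x_I\le1,\qquad h(I)=y_I-y_{I^c}\ \text{ if }x_I\ge1 .
\]
It follows that the linear map $D\mapsto\y$ is injective on $U$, and that $y_I=y_{I^c}$ whenever $x_I=x_{I^c}$. If $x_i=0$, then $L_{\x}\cdot\phi_i=0$. As $\phi_i$ is a sum of $F$-curves, also $y_i=0$.

Since $\x$ is a $0$-cell, these equations force $\y\in\bR\x$. So $\dim U=1$. Taking $D=L_{\x}$, we also see that the ray determines $\x$.
\end{proof}

\section{The symmetrized GIT cone is simplicial}

The cone $\SGC$ is generated by the $S_n$-averages of the $L_{\x}$, so it consists of the symmetric classes in $\GC$. As in \cite{AS}, let $V(a,n)$ be $n$ times the average of $L_{\x}$ for $\x=(2-(n-1)a,a,\dots,a)$.

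\begin{theorem}\label{sgc}
The cone $\SGC$ is the simplicial cone generated by the $V(\frac1t,n)$, where $t$ is an integer with $\frac n2\le t\le n-2$. A divisor $\sum_{j=2}^{\lfloor n/2\rfloor}b_jB_j$ lies in it if and only if the sequence $b_j/j$, $1\le j\le\lfloor\frac n2\rfloor+1$, is concave. Here $b_1=0$ and $b_j=b_{n-j}$.
\end{theorem}

For odd $n$, the list in \cite{AS} also includes $t=\frac{n-1}2$. By the theorem, this does not change the cone.

For a function $g$ on subsets, let $\bar g(j)$ be its average over the sets of size $j$. For a sequence $p$ and $k\ge2$, put
\[
\Lambda_k(p)=\binom{k+1}2p(k-1)-(k^2-1)p(k)+\binom k2p(k+1).
\]
This is $\frac12(k^3-k)$ times the second difference of $p(j)/j$ at $j=k$.

\begin{proof}
The average of $D_f$ is $\sum b_jB_j$, where $b_j=\bar f(1)\frac{j(n-j)}{n-1}-\bar f(j)$. Hence $\Lambda_k(\bar f)=-\Lambda_k(b)$. For $2\le k\le\frac n2$, these are $\lfloor\frac n2\rfloor-1$ linear forms on the space of symmetric classes, which has the same dimension.

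Let $\x$ be the weight vector of $V(\frac1{n-l},n)$, where $2\le l\le\frac n2$. If $l<\frac n2$, then
\[
\frac{\bar f_{\x}(j)}j=-\frac2n+\frac{2\max(j-l,0)}{n(n-l)}\qquad\text{for }1\le j\le n-l.
\]
If $l=\frac n2$, then $\bar f_{\x}(j)/j$ equals $-\frac2n$ for $j\le l$ and is larger for $j=l+1$. In both cases $\Lambda_k(\bar f_{\x})$ is positive for $k=l$ and zero for the other $k$. So, up to positive factors, our linear forms are the basis dual to the proposed generators. It remains to show that $\Lambda_k(\bar f_{\x})\ge0$ for every $\x$.

Choose $R\subset[n]$ with $|R|=2k-1$, and let $p_R(j)$ be the average of $f_{\x}$ over the $j$-element subsets of $R$. Merge $R^c$ into a single point of weight $x_{R^c}$. This gives an even function $f'$ on the subsets of a set with $2k$ elements, and
\[
\bar f'(k)=p_R(k),\qquad \bar f'(k\pm1)=\frac{k+1}{2k}\,p_R(k-1)+\frac{k-1}{2k}\,p_R(k+1).
\]
Thus $\Lambda_k(p_R)=\Lambda_k(\bar f')$. Since $-2\min(u,v)=|u-v|-(u+v)$, this number is nonnegative by Lemma \ref{key} below. Averaging over $R$ gives $\Lambda_k(\bar f_{\x})\ge0$.
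\end{proof}

Fix $k\ge2$. For an even function $g$ on the subsets of $[2k]$, put
\[
\Phi(g)=\Lambda_k\bigl(\bar g-\bar g(0)\bigr)=k^2\bar g(k-1)-(k^2-1)\bar g(k)-\bar g(0).
\]
If $g$ is also quadratic, then $\bar g-\bar g(0)$ is a multiple of $j(2k-j)$, so $\Phi(g)=0$. For $\x\in\bR_{\ge0}^{2k}$, let $g_{\x}(I)=|x_I-x_{I^c}|$. We first treat the case in which all nonzero weights are equal.

\begin{lemma}\label{equal}
If $\x$ is the indicator vector $\mathbf 1_S$ of a set $S\subseteq[2k]$, then $\Phi(g_{\x})\ge0$.
\end{lemma}

\begin{proof}
Write $g=g_{\x}$ and $m=|S|$. We may assume $m\ge2$, since otherwise $g$ is constant. Put $\delta(j)=\bar g(j-1)-2\bar g(j)+\bar g(j+1)$. Summation by parts gives
\[
\Phi(g)=\sum_{j=1}^{k-1}j\bigl(\delta(k)-\delta(j)\bigr).
\]
Now $\delta(j)$ is the average of $g(I\cup\{a,b\})-g(I\cup\{a\})-g(I\cup\{b\})+g(I)$ over all $a\ne b$ and all $(j-1)$-element sets $I$ containing neither $a$ nor $b$. This expression vanishes unless $a,b\in S$. In that case, let $e=\lfloor m/2\rfloor-1$. The expression is $4$ if $m$ is even and $|I\cap S|=e$. It is $2$ if $m$ is odd and $|I\cap S|\in\{e,e+1\}$. Otherwise it is $0$.

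Given $a,b\in S$, the proportion of sets $I$ with $|I\cap S|=r$ is $\binom{j-1}r\binom{2k-1-j}{m-2-r}/\binom{2k-2}{m-2}$. For odd $m$ we add the two terms using $\binom N{e+1}=\binom Ne\frac{N-e}{e+1}$. For either parity we obtain
\[
\delta(j)=C\binom{j-1}e\binom{2k-1-j}e,
\]
with $C>0$ independent of $j$. This is largest at $j=k$.
\end{proof}

The next lemma is a standard application of Katona's circle method.

\begin{lemma}\label{katona}
Let $\cF$ be a family of pairwise intersecting subsets of an $m$-element set, closed under taking supersets. Let $\mu_r$ be the proportion of $r$-element sets that lie in $\cF$. For $1\le r\le m/2$, the numbers $\tau_r=1-m\mu_r/r$ are nonnegative and nonincreasing.
\end{lemma}

\begin{proof}
Put the elements in a cyclic order, and let $\nu_r$ be the number of arcs of length $r$ in $\cF$. Then $\nu_r\le r$, because at most $r$ arcs of length $r\le m/2$ can intersect pairwise \cite{Kat}. If $\nu_r>0$, extending these arcs by one step in either direction shows that $\nu_{r+1}\ge\nu_r+1$. Hence $\nu_{r+1}/(r+1)\ge\nu_r/r$. The average of $\nu_r$ over all cyclic orders is $m\mu_r$.
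\end{proof}

\begin{lemma}\label{key}
We have $\Phi(g_{\x})\ge0$ for all $\x\in\bR_{\ge0}^{2k}$.
\end{lemma}

\begin{proof}
We use induction on the size $m$ of the support $S$ of $\x$. For $m\le2$, the function $g_{\x}$ is quadratic. Let $m\ge3$, and call $\x$ general if $x_J\ne x_{S\setminus J}$ for all $J\subseteq S$. By continuity we may assume that $\x$ is general. Then all but finitely many points of the segment $\x-t\mathbf 1_S$, $0\le t\le\min_{i\in S}x_i$, are general, and its endpoint has smaller support. So it suffices to show that, at a general $\x$, the derivative $\Phi'$ of $\Phi(g_{\x})$ in the direction $\mathbf 1_S$ is nonnegative.

Lemma \ref{katona} applies to $\cF=\{J\subseteq S: x_J>x_{S\setminus J}\}$, and $\mu_0=0$ and $\mu_r+\mu_{m-r}=1$. Write $r=|I\cap S|$. The derivative of $g_{\x}(I)$ is $2r-m$ if $I\cap S\in\cF$, and $m-2r$ otherwise. We average this function over the permutations of $S$, and subtract the even quadratic function $(2r-m)^2/m$. Neither step changes the value of $\Phi$. The result is
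\[
G(r)=2(m-2r)\left(\frac rm-\mu_r\right),
\]
which satisfies $G(r)=G(m-r)$ and $G(0)=0$.

Let $P_j(r)=\binom mr\binom{2k-m}{j-r}/\binom{2k}j$ be the proportion of $j$-element sets $I$ with $|I\cap S|=r$, and put
\[
u_r=\frac{k^2}2\bigl(P_{k-1}(r)+P_{k+1}(r)\bigr)-(k^2-1)P_k(r),\qquad v_r=r(m-2r)u_r.
\]
Since $u_r=u_{m-r}$, we obtain
\[
\Phi'=\sum_ru_rG(r)=\frac4m\sum_{1\le r<m/2}v_r\tau_r .
\]
The same computation, with $\mu_r=0$ for $r<m/2$ and $\mu_r=1$ for $r>m/2$, evaluates $\Phi$ on the function $|2r-m|$. So Lemma \ref{equal} gives $\sum_{1\le r<m/2}v_r\ge0$.

Let $N=2k-m+2$. Expressing the three binomial coefficients $\binom{2k-m}{j-r}$ in terms of $\binom N{k-r+1}$, we find
\[
u_r=\frac{(k+1)\binom mr\binom N{k-r+1}}{4N(N-1)\binom{2k}k}\Bigl((2k-1)(m-2r)^2-N(m-2)\Bigr).
\]
The last factor decreases on $1\le r<m/2$. So there is an $r_0$ in this range with $v_r\ge0$ for $r<r_0$ and $v_r\le0$ for $r_0<r<m/2$. By Lemma \ref{katona}, $\sum v_r\tau_r\ge\tau_{r_0}\sum v_r\ge0$.
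\end{proof}

This completes the proof of Theorem \ref{sgc}. For $n=6$ it gives the inequalities $3b_2\ge b_3$ and $8b_3\ge9b_2$ found in \cite{AS}.

\section{Nefness and semiampleness of adjoint divisors}\label{nefsection}

\subsection{Curves with colliding points}

\begin{definition}
A family $\cK$ of subsets of $[n]$ is \emph{admissible} if it is closed under taking subsets, contains all singletons, and there is an $\x\in\bR_{>0}^n$ with $x_I<x_{I^c}$ for all $I\in\cK$. Sets in $\cK$ are \emph{light}, and the others are \emph{heavy}.
\end{definition}

Consider nodal curves of genus zero with $n$ smooth marked points, not necessarily distinct. Such a curve is \textit{$\cK$-stable} if the markings at any one point form a light set, the markings on either side of any node form a heavy set, and each component has at least three distinct special points. This is an open condition. The $\cK$-stable curves have a smooth proper fine moduli space $M=\M_{0,\cK}$, a priori an algebraic space, and contracting the light tails defines a birational morphism $\rho:\M_{0,n}\to M$. See \cite{BB}, and also \cite{Smy,MSvAX}. Hassett's space $\M_{0,\beta}$ is the case $\cK=\{I:\beta_I\le1\}$.

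The space $M$ has two kinds of boundary divisors. For each light pair there is a divisor $Z_{ij}$, where the $i$th and $j$th points coincide. It is isomorphic to $\M_{0,\cK'}$, where $\cK'$ is obtained by merging $i$ and $j$. Adding their weights shows that $\cK'$ is admissible.

If $I$ and $I^c$ are both heavy, there is a divisor $\bar\Delta_I\cong\M_{0,\cK'}\times\M_{0,\cK''}$ of nodal curves. Here $\cK'$ is the family on $I\cup\{*\}$ consisting of $\{*\}$ and the light subsets of $I$, and likewise for $\cK''$. The family $\cK'$ is admissible, with weight $1$ on each element of $I$ and weight $|I|-1$ on $*$. We call all these spaces $\M_{0,\cK'}$ the \textit{boundary factors} of $M$.

The exceptional divisors of $\rho$ are the $\Delta_I$ with $I$ light and $|I|\ge3$. Let $\bar\psi_i$ be the cotangent classes on $M$. Computing at the generic point of each $\Delta_I$, just as for weighted curves \cite{FS}, gives
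\begin{equation}\label{pullbacks}
\rho^*\bar\psi_i=\psi_i-\sum_{I\in\cK,\ I\ni i}\Delta_I,\qquad
\rho^*Z_{ij}=\sum_{I\in\cK,\ I\ni i,j}\Delta_I,\qquad
\rho^*\bar\Delta_I=\Delta_I .
\end{equation}
If all light sets are $D_f$-null, then $f=q$ on light sets by Lemma \ref{hlemma}, and so
\begin{equation}\label{descent}
D_f=\rho^*\Bigl(\sum f(i)\bar\psi_i+\sum c_{ij}Z_{ij}-\sum f(I)\bar\Delta_I\Bigr).
\end{equation}
Conversely, light sets are null for every divisor pulled back from $M$. Dually, the kernel of $\rho_*$ on $N_1$ is spanned by the $F$-curves with $S_1\cup S_2\cup S_3$ light.

The next lemma uses blowups of a GIT quotient, as \cite{KiM} does for weighted curves.

\begin{lemma}\label{projective}
The space $M$ is projective. It has an ample $\Q$-divisor $H$, supported on the boundary, such that every $\Delta_I$ has positive coefficient in $\rho^*H$.
\end{lemma}

\begin{proof}
We may take $\x$ rational, with $\sum x_i=2$ and $x_I\ne1$ for all $I$. Let $Q=(\bP^1)^n\dblq_{\x}SL(2)$. Each stable curve has a unique central component, all of whose branches have weight less than $1$. The map $\M_{0,n}\to Q$ contracts the other components.

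For $|J|\ge2$ and $x_J<1$, let $W_J\subset Q$ be the locus where the points of $J$ coincide, and put
\[
E_J=\sum_{I\supseteq J,\ x_I<1}\Delta_I .
\]
The divisor $W_{\{i,j\}}$ pulls back to $E_{\{i,j\}}$. The sets $I$ with $x_I<1$ for which $\Delta_I$ passes through a given point are pairwise nested or disjoint. So there are $i,j\in J$ such that each of these sets containing $i$ and $j$ contains $J$. Hence the ideal of $W_J$ pulls back to $\mathcal O(-E_J)$, and $\M_{0,n}$ maps to the blowup of $Q$ along $W_J$.

Since $\x$ is interior to $\Delta(2,n)$, there are rational $z_{ij}=z_{ji}>0$ with $\sum_{j\ne i}z_{ij}=x_i$. The corresponding monomial in the $2\times2$ minors shows that the polarization of $Q$ pulls back to $\sum z_{ij}E_{\{i,j\}}$, summed over the pairs of weight less than $1$. For small rational $\epsilon>0$, consider
\[
\sum z_{ij}E_{\{i,j\}}-\epsilon\sum_{J\text{ heavy},\ x_J<1}E_J .
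\]
Every $\Delta_I$ has positive coefficient in this divisor. It is the pullback of an ample class on the product of $Q$ and its blowups along these $W_J$. By (\ref{pullbacks}) it has the form $\rho^*H$, so $H$ is semiample.

Let $C\subset\M_{0,n}$ be an irreducible curve not contracted by $\rho$. On the general curve that it parametrizes, some component $v$ lying in no light tail has varying moduli. If $v$ is central, then $C$ is not contracted in $Q$. Otherwise let $J$ be the set of markings on $v$ or beyond it, as seen from the central component. Then $J$ is heavy and $x_J<1$. The normal direction to $W_J$ records the positions of the points of $J$ on $v$, up to affine transformations. So $C$ is not contracted in the blowup along $W_J$. Thus $H$ is positive on all curves, and a multiple of $H$ defines a finite morphism to a projective space.
\end{proof}

\subsection{Extremal rays}

\begin{definition}\label{adjoint}
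A $\Q$-divisor $L$ on $M$ is \emph{adjoint} if $\rho^*L\equiv D_f$, where
\begin{enumerate}
\item $f(I)\ge1$ for all nonempty proper subsets $I$;
\item $f(I)<2$ if $I$ and $I^c$ are both heavy;
\item $c_{ij}>0$ for all light pairs $\{i,j\}$.
\end{enumerate}
\end{definition}

The restriction of an adjoint divisor to a boundary factor is adjoint. The only condition that is not immediate is (3), for a light pair $\{*,l\}$ on $Z_{ij}$, where $*$ is the merged point. There $\{i,j,l\}$ is light, so $f=q$ on its subsets and $c_{*l}=c_{il}+c_{jl}>0$.

Pushing $D_f-K$ forward and using (\ref{pullbacks}), we get
\begin{equation}\label{Lformula}
L\equiv K_M+\sum\bigl(f(i)-1\bigr)\bar\psi_i+\sum c_{ij}Z_{ij}+\sum\bigl(2-f(I)\bigr)\bar\Delta_I .
\end{equation}
The following lemma replaces the nefness of the $\psi$ classes.

\begin{lemma}\label{break}
Let $C\subset M$ be an irreducible curve meeting $M_{0,n}$, with $\bar\psi_i\cdot C=-e<0$. Then $[C]-\frac e2\rho_*\phi_i\in\NE(M)$.
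\end{lemma}

\begin{proof}
Let $\mathcal C$ be the total space of the family over the normalization of $C$. Its $i$th section $\sigma$ lies in the smooth locus, and $\sigma^2=e$. Define a rational map $u:\mathcal C\dashrightarrow M$ by sending a point $p$ to its fiber, with the $i$th marking moved to $p$. Stability is open, so $u$ is regular near $\sigma$, and $u_*\sigma=C$. A general fiber $G$ has $u_*G=\rho_*\phi_i$.

Resolve $\mathcal C$ and $u$ by blowups away from $\sigma$. For rational $t<e/2$ we have $(\sigma-tG)^2=e-2t>0$ and $(\sigma-tG)\cdot G=1$. So $\sigma-tG$ is big by Riemann--Roch. Push forward by $u$, and let $t$ tend to $e/2$.
\end{proof}

\begin{proposition}\label{rays}
Let $\cK$ be admissible and let $L$ be an adjoint divisor on $M=\M_{0,\cK}$. Every extremal ray $R$ of $\NE(M)$ with $L\cdot R\le0$ is spanned by the image of an $F$-curve.
\end{proposition}

\begin{proof}
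We use induction on $n$. For $n\le5$, the $F$-curves generate $\NE(\M_{0,n})$, so their images generate $\NE(M)$. Let $n\ge6$. Take $H$ as in Lemma \ref{projective}, and $\gamma\in R$ with $H\cdot\gamma=1$. An extreme point of the convex hull of a compact set lies in that set. Hence $\gamma$ is a limit of classes $[C_\nu]/(H\cdot C_\nu)$ of irreducible curves.

\textit{Case 1: the $C_\nu$ can be chosen in one boundary divisor.} Since $H$ is ample on this divisor, $\gamma$ comes from its closed cone of curves. That cone is the cone of a boundary factor, or the product of two such cones. So $R$ is the image of an extremal ray of a boundary factor, and induction applies.

From now on, suppose that Case 1 does not occur. Then no curve with class in $R$ lies in the boundary, and we may assume that all the $C_\nu$ meet $M_{0,n}$. In particular, every boundary divisor is nonnegative on $\gamma$.

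\textit{Case 2: $\bar\psi_i\cdot\gamma<0$ for some $i$.} Applying Lemma \ref{break} to the $C_\nu$ and passing to the limit, we get
\[
\gamma+\tfrac12(\bar\psi_i\cdot\gamma)\,\rho_*\phi_i\in\NE(M).
\]
By extremality, $\rho_*\phi_i\in R$. This class is nonzero and is a sum of images of $F$-curves, so one of these images spans $R$.

\textit{Case 3: $\bar\psi_i\cdot\gamma\ge0$ for all $i$.} We derive a contradiction by adapting the argument of \cite{KM}. Some boundary divisor is positive on $\gamma$, because $H$ is. So (\ref{Lformula}) gives $K_M\cdot\gamma<0$. By the cone theorem (\cite{KoM} Theorem 3.7), $R$ is spanned by a rational curve $C$ and has a contraction $g$. Moreover, every divisor of degree zero on $R$ is a pullback under $g$.

At the normalization of $C$, the scheme $\operatorname{Hom}(\bP^1,M)$ has dimension at least $-K_M\cdot C+\dim M\ge4$. So $C$ moves, and a one-parameter family of its deformations sweeps out an irreducible surface $T$. This surface is not contained in the boundary. It meets the support of $H$ in a curve, which $g$ does not contract. Hence $g(T)$ is a curve.

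We claim that $D^2\cdot T\le0$ for every boundary divisor $D$. If $D\cdot\gamma=0$, then $D$ is disjoint from $T$, because each point of $T$ lies on a curve with class in $R$. If $D=\bar\Delta_I$, the claim holds because $-D|_D$ is nef: it pulls back to the sum of the two $\psi$ classes at the node on $\Delta_I$.

Finally, let $D=Z_{ij}$ with $D\cdot\gamma>0$. The relation $\psi_i+\psi_j\equiv\sum_{i\in I,\,j\notin I}\Delta_I$ and (\ref{pullbacks}) give
\[
\bar\psi_i+\bar\psi_j+2Z_{ij}\equiv\sum_{i\in I,\ j\notin I}\bar\Delta_I .
\]
The left side is positive on $\gamma$. So some $\bar\Delta_I$ separating $i$ from $j$ cuts out a nonzero effective divisor on $T$. It is disjoint from $Z_{ij}$, and the claim follows from the Hodge index theorem.

Now work on a resolution of $T$, and let $G$ be the class of a general fiber of the map to $g(T)$. The restriction of any divisor on $M$ is numerically a combination of $H|_T$ and $G$. Write $H|_T\equiv\xi+\lambda G$ with $\xi^2=0$. Then $\lambda>0$ and $\xi\cdot G>0$.

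For a boundary divisor $D$, write $D|_T\equiv d\xi+\mu G$. Here $d=D\cdot\gamma\ge0$. If $d=0$, then $D|_T=0$ and so $\mu=0$. If $d>0$, then $2d\mu\,(\xi\cdot G)=D^2\cdot T\le0$, so $\mu\le0$. But $H$ is a positive combination of boundary divisors, so $\lambda\le0$. This is a contradiction.
\end{proof}

\subsection{A criterion for semiampleness}
The family $\cK$ can be read off from the divisor. This gives a criterion stated entirely on $\M_{0,n}$.

\begin{theorem}\label{semiample}
Let $P=D_f$ be an $F$-nef $\Q$-divisor with $P\cdot\phi_i>0$ for all $i$. Suppose that
\begin{enumerate}
\item $f(I)\ge1$ for all nonempty proper subsets $I$;
\item for each boundary divisor $\Delta_I$ with $f(I)\ge2$, one of $I$ and $I^c$ is $P$-null and has at least three elements.
\end{enumerate}
Then $P$ is semiample. A curve has degree zero with respect to $P$ if and only if its class is a linear combination of $F$-curves of degree zero.
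\end{theorem}

\begin{proof}
We use the notation of Lemma \ref{hlemma}. All the $y_i$ are positive. If $I$ is null, then $y_{I^c}-y_I=h(I^c)\ge0$, with equality exactly when $I^c$ is also null.

Let $\mathcal E$ be the set of pairs with null complement. Each such pair carries half of the total weight of $\y$. Since $n\ge5$, any two of them meet. Take $\y+\epsilon\sum_{J\in\mathcal E}\mathbf 1_J$ with $\epsilon>0$ small, and let $\x$ be a much smaller general perturbation of this vector. Then $x_J>x_{J^c}$ for all $J\in\mathcal E$. Put
\[
\cK=\{I: I\text{ is $P$-null and }x_I<x_{I^c}\}.
\]
This family contains the singletons, since $y_i<y_i+y_j\le\frac12y_{[n]}$. So it is admissible.

Suppose that $I$ is null, $3\le|I|\le n-2$, and $I\notin\cK$. Then $y_I=y_{I^c}$, so $I^c\in\cK$. Moreover $|I^c|\ge3$, because the pairs in $\mathcal E$ are heavy. Together with (2), this shows that every $\Delta_I$ with $f(I)\ge2$ is $\rho$-exceptional.

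By (\ref{descent}), $P=\rho^*L$ for some $L$ on $M=\M_{0,\cK}$. For a light pair we have $c_{ij}\ge2-f(\{i,j\})>0$. So $L$ is adjoint. By Proposition \ref{rays}, $L$ is nef and the face $L^\perp\cap\NE(M)$ is generated by images of $F$-curves. The kernel of $\rho_*$ is also spanned by $F$-curves of degree zero. This proves the last assertion.

Choose a general effective divisor $\Gamma\equiv\sum(f(i)-1)\psi_i$ with coefficients less than $1$. For a small rational $\epsilon'>0$, put
\[
\Theta=\Gamma+\sum\bigl(2-f(I)\bigr)\Delta_I-\epsilon'\rho^*H .
\]
This divisor has simple normal crossing support and coefficients less than $1$, and $\rho_*\Theta$ is effective. Since $K+\Theta\equiv\rho^*(L-\epsilon'H)$, we have $K+\Theta=\rho^*(K_M+\rho_*\Theta)$. Thus $(M,\rho_*\Theta)$ is klt and $L-(K_M+\rho_*\Theta)$ is ample. By the base point free theorem (\cite{KoM} Theorem 3.3), the nef divisor $L$ is semiample.
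\end{proof}

\section{Log canonical models}\label{lcsection}

\subsection{Arbitrary boundaries}
Let
\[
D=K+\sum a_I\Delta_I+\sum t_i\psi_i,\qquad 0<a_I\le1,\quad t_i\ge0,
\]
with rational coefficients. Moon's divisors $K+\sum\beta_i\psi_i$ can be written in this way, because $\sum\psi_i\equiv\sum\frac{j(n-j)}{n-1}B_j$. Recall that a birational morphism $\pi:\M_{0,n}\to Y$ onto a normal projective variety is the log canonical model of $D$ if and only if $D\equiv\pi^*A+E$, with $A$ ample and $E$ effective and exceptional.

\begin{definition}
Such a morphism $\pi$ is a \emph{tail contraction} if each exceptional prime divisor has the form $\Delta_I\cong\M_{0,|I|+1}\times\M_{0,|I^c|+1}$, where $|I|\ge3$ and $\pi|_{\Delta_I}$ factors through the second projection.
\end{definition}

The maps to $\M_{0,\beta}$ and to $(\bP^1)^n\dblq_{\x}SL(2)$, for $0<x_i<1$, are tail contractions. So is the map to the normalization of any projective modular compactification in the sense of \cite{Smy}; see \cite{MSvAX} for this map. Indeed, each of these maps is an isomorphism on $M_{0,n}$, and contracts a boundary divisor only by collapsing one side of the node to a point.

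\begin{theorem}\label{main}
A tail contraction $\pi:\M_{0,n}\to Y$ is the log canonical model of $D$ if and only if $D\equiv\pi^*A+E$, where $A$ is $\Q$-Cartier, $E$ is effective and exceptional, and $\pi^*A\cdot F>0$ for every $F$-curve $F$ not contracted by $\pi$.
\end{theorem}

\begin{proof}
The conditions are clearly necessary. Suppose that they hold, and write $E=\sum e_I\Delta_I$. Then $P=\pi^*A$ is $F$-nef, and $P\equiv D_f$ with
\[
f(i)=1+t_i,\qquad f(I)=2-a_I+e_I\ge1 .
\]
If $f(I)\ge2$ for a boundary divisor $\Delta_I$, then $e_I>0$. So $\Delta_I$ is exceptional, and one of $I$ and $I^c$ is $P$-null and has at least three elements. Since $\pi$ is birational, it does not contract all the $F$-curves making up $\phi_i$, so $P\cdot\phi_i>0$.

By Theorem \ref{semiample}, $P$ is semiample, and hence so is $A$. A curve on which $P$ vanishes is numerically a combination of contracted $F$-curves. As $Y$ is projective, such a curve is contracted. Therefore $A$ is positive on every curve in $Y$, and it is ample.
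\end{proof}

\begin{corollary}\label{hassett}
Let $0<\beta_i\le1$ and $\sum\beta_i>2$, and call $I$ light if $\beta_I\le1$. Let $B=\sum a_I\Delta_I$ with rational $0<a_I\le1$. Let $f$ be the even function with
\[
f(I)=\begin{cases}|I|-\sum_{\{i,j\}\subseteq I}a_{\{i,j\}}&\text{if $I$ is light,}\\ 2-a_I&\text{if neither $I$ nor $I^c$ is light.}\end{cases}
\]
Then $\M_{0,n}\to\M_{0,\beta}$ is the log canonical model of $K+B$ if and only if
\begin{enumerate}
\item $f(I)\ge2-a_I$ for every light $I$ with $|I|\ge3$, and
\item the right side of (\ref{Fdegree}) is positive for every partition in which no union of three parts is light.
\end{enumerate}
\end{corollary}

\begin{proof}
By (\ref{pullbacks}), $D_f\equiv\rho^*\rho_*(K+B)$. So (1) says that $E$ is effective, and (2) is the condition on $F$-curves in Theorem \ref{main}.
\end{proof}

\subsection{Symmetric boundaries}
Let $B=\sum_{j=2}^{\lfloor n/2\rfloor}a_jB_j$. We extend the coefficients of any symmetric divisor to $2\le j\le n-2$ by the symmetry $j\mapsto n-j$. Then
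\[
K+B\equiv\sum_{j=2}^{\lfloor n/2\rfloor}d_jB_j,\qquad d_j=\frac{j(n-j)}{n-1}-2+a_j .
\]
This divisor is big if and only if all the $d_j$ are positive (\cite{KM} Theorem 1.3). In that case, put
\begin{equation}\label{bformula}
b_j=\min_{2\le i\le n-2}\ d_i\max\left\{\frac{j(j-1)}{i(i-1)},\ \frac{(n-j)(n-j-1)}{(n-i)(n-i-1)}\right\},\qquad\theta_j=\frac{b_j}{\binom j2}.
\end{equation}
The maximum is given by its first entry if $i\le j$, and by its second if $i\ge j$. It follows that $(b_j)$ is the largest sequence such that $b_j\le d_j$, $b_j=b_{n-j}$, and $\theta_j$ is nonincreasing. We write $A_B=\sum_{j=2}^{\lfloor n/2\rfloor}b_jB_j$.

The first half of the next proof uses the test curves of \cite{KM}; see also \cite{Rul,Moon7}.

\begin{proposition}\label{moving}
Let $D=\sum d_jB_j$, where the $d_j$ are arbitrary positive rational numbers, and let $A=\sum b_jB_j$ be given by (\ref{bformula}). For $m$ sufficiently divisible, the moving part of $|mD|$ is $|mA|$. Its rational map contracts the components of $B_j$ if and only if $\theta_{l-1}=\theta_l$ for some $l\in\{j,n-j\}$ with $l\ge3$.
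\end{proposition}

\begin{proof}
The fixed divisor of $|mD|$ is symmetric and supported on $\Delta$. So the moving part has class $m\sum b_j'B_j$ with $b_j'\le d_j$. For $|I|=j\ge3$, the divisor $\Delta_I$ is covered by curves $C_j$, obtained by moving the node along the component that carries $I$. Such a curve meets each $\Delta_{I\setminus\{i\}}$, $i\in I$, once and has degree $2-j$ on $\Delta_I$. Therefore $jb'_{j-1}\ge(j-2)b_j'$. This says that $b_j'/\binom j2$ is nonincreasing, so $b_j'\le b_j$.

For the opposite inequality, fix $I$ with $|I|=j$. We construct an effective representative of $A$ that does not contain $\Delta_I$. For $J\subseteq[n]$, write $s=|J\cap I|$ and $t=|J\setminus I|$, and put
\[
w(J)=b_j\left(\frac{s(s-1)}{j(j-1)}+\frac{t(t-1)}{(n-j)(n-j-1)}-\frac{2st}{j(n-j)}\right).
\]
This function is even and quadratic, and it vanishes when $|J|\le1$. Hence
\[
A\equiv\sum\bigl(b_{|J|}-w(J)\bigr)\Delta_J,
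\]
and the coefficient of $\Delta_I$ is zero. For fixed $|J|$, the function $w$ is convex in $s$. So it is largest when $J$ or $J^c$ is contained in $I$ or $I^c$. By symmetry it suffices to consider $J\subseteq I$, and then $w(J)=\theta_j\binom{|J|}2\le b_{|J|}$. Thus the representative is effective, and $b_j'=b_j$.

If $\theta_{l-1}=\theta_l$, then $A\cdot C_l=0$, so the components of $B_j$ are contracted. If there is no such $l$, then in formula (\ref{bformula}) applied to $A$ itself, the minimum for the $j$th coefficient is attained only at $i=j$. This remains true for $A-\epsilon H_0$, where $H_0$ is symmetric and ample and $\epsilon$ is small. By the first assertion, $\Delta_I$ is then not a fixed component of $|m(A-\epsilon H_0)|$. So $|mA|$ does not contract it.
\end{proof}

\begin{theorem}\label{symmetric}
Let $B=\sum a_jB_j$ with rational $0<a_j\le1$, and suppose that $K+B$ is big. The map from $\M_{0,n}$ to the log canonical model of $K+B$ is a morphism if and only if $A_B$ is $F$-nef. In that case $A_B$ is semiample and defines this morphism. A curve is then contracted if and only if its class is a linear combination of $F$-curves on which $A_B$ vanishes.
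\end{theorem}

\begin{proof}
If the map is a morphism, then the moving part of $|m(K+B)|$ is base point free for $m$ sufficiently divisible. So $A_B$ is nef by Proposition \ref{moving}.

Conversely, suppose that $A_B$ is $F$-nef. By Proposition \ref{moving}, it suffices to verify the hypotheses of Theorem \ref{semiample}. All the $b_j$ are positive, so $A_B\cdot\phi_i>0$. We have $A_B\equiv D_f$, where $f$ depends only on the size of a set, $f(1)=1$, and
\[
f(j)=\frac{j(n-j)}{n-1}-b_j=j-\left(\theta_j+\frac2{n-1}\right)\binom j2\qquad(2\le j\le n-2).
\]
Since $b_j\le d_j$, we have $f(j)\ge2-a_j\ge1$.

Suppose that $f(j)\ge2$. Then $b_j<d_j$, so the minimum in (\ref{bformula}) is attained at some $i\ne j$. Replacing $(i,j)$ by $(n-i,n-j)$ if necessary, we may assume that $i<j$. Then $\theta_j=d_i/\binom i2\ge\theta_i\ge\theta_j$. So $\theta$ is constant between $i$ and $j$, and $f(i)=2-a_i<2$. With $\eta=\theta_j+\frac2{n-1}$, the inequalities $f(i)<2\le f(j)$ become
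\[
\frac{i-2}{\binom i2}<\eta\le\frac{j-2}{\binom j2}.
\]
The sequence $(l-2)/\binom l2$ is nonincreasing for $l\ge3$, so $i=2$. Hence $f(l)=l-\eta\binom l2$ for all $l\le j$. Thus all sets of size $j$ are $A_B$-null, and $j\ge3$.
\end{proof}

\subsubsection{Example: $n=7$.}
Here $d_2=a_2-\frac13$ and $d_3=a_3$. For $a_2>\frac13$ we get $b_2=\min(d_2,\frac53d_3)$ and $b_3=\min(d_3,3d_2)$. The three types of $F$-curves have degrees $3b_2-b_3$, $b_3$ and $3(b_3-b_2)$. So the map to the log canonical model is a morphism exactly when $a_3\ge a_2-\frac13$. Compare \cite{Moon7}.

\subsubsection{Example: leaving the chamber of a weighted space.}
Let $k\ge4$ and $2k\le j\le\frac n2$, and let
\[
B=\frac2kB_2+\sum_{i\ge3}B_i-sB_j,\qquad0\le s<1 .
\]
For $s=0$, the model is $\M_{0,\beta}$ with $\beta=(\frac1k,\dots,\frac1k)$, by \cite{Fed11}. Let $P_0$ be the corresponding divisor $D_f$ of Corollary \ref{hassett}. Thus $f(i)=i-\frac2k\binom i2$ for $i\le k$, and $f(i)=1$ for $k\le i\le n-k$. For general $s$, the divisor in that corollary is $P_0-sB_j$.

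An $F$-curve with $B_j\cdot F>0$ has parts of sizes $n_1+n_2=j$ and $n_3+n_4=n-j$, and we may assume that $n_2,n_4\ge k$. If $n_1+n_3>k$, then $P_0\cdot F\ge1$ and $B_j\cdot F\le3$. Otherwise $P_0\cdot F=2n_1n_3/k$ and $B_j\cdot F\le2$, with equality when $n_1=n_3=1$.

So the model is $\M_{0,\beta}$ exactly for $s<\frac1k$. At $s=\frac1k$, Theorem \ref{semiample} shows that it is the further contraction of the $F$-curves with parts of sizes $1,1,j-1,n-j-1$.

\section*{Concluding remarks}

Three parts of Hassett's problem are not settled here. First, when $A_B$ is not $F$-nef, Proposition \ref{moving} gives the fixed part and the contracted boundary divisors, but we do not describe the flips that lead to the model. Second, for boundaries that are not symmetric, Theorem \ref{main} covers only tail contractions. Third, we have assumed that every $a_I$ is positive. This is used to get $K_M\cdot\gamma<0$ in Proposition \ref{rays}, and to perturb to a klt pair in Theorem \ref{semiample}.

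\end{document}
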